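# Local Inference Relations and Monotone Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Givan and McAllester proved that local rule sets define all polynomial-time predicates on terms. They conjectured that every rule set with a polynomial-time inference relation has a local conservative extension. We extend their theorem from predicates to inference relations, and we refute the conjecture. First, an inference relation has uniform polynomial-size monotone circuits if and only if it is represented by rules that need only the terms of the query and one list of its maximal terms. Second, the conjecture fails for a set of two rules, and it fails over every finite signature with a non-constant function symbol. Third, we determine the finite signatures over which the list can always be omitted, and show that over all others its length is optimal up to a constant factor. Finally, the existence of a local conservative extension is $\Sigma^0_3$-complete.

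**Keywords:** Descriptive Complexity, Local Rule Sets, Monotone Circuits, Decision Procedures

## 1. Introduction

Can every tractable inference relation be made tractable for a syntactic reason? One such reason is *locality*. A set of Horn rules is local if each derivable query has a derivation that uses only the terms of the query [McAllester, 1993]. Forward chaining over those terms is then a polynomial-time decision procedure. The usual rules for equality and for lattices are examples.

Givan and McAllester showed that locality imposes no restriction on the definition of *predicates*. For each polynomial-time predicate $Q$ on the terms of a finite signature, some local rule set derives $Q(t_1,\ldots,t_k)$ from no premises exactly when it is true [Givan and McAllester, 2002]. A decision procedure, however, must also reason from premises. They conjectured that any rule set with a polynomial-time inference relation can be made local by a conservative extension.

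We show that in the presence of premises the relevant class is *monotone* polynomial time. Once the terms of a query are fixed, derivability is a monotone Boolean function of the premises. We say that the relation is in monotone $P$ if a monotone circuit for this function can be built from the terms in polynomial time. The corresponding class of string problems is studied in [Grigni and Sipser, 1992] and [Lautemann et al., 1998].

Our main theorem represents every relation in monotone $P$ by rules that need at most $g-1$ extra terms on a query with $g\geq1$ maximal terms. The extra terms merely collect the maximal terms into a list. Under a further condition, *finite width*, no extra terms are needed. The theorem of Givan and McAllester is a special case. Their conjecture also follows, over finite signatures, for rules with at most one antecedent.

Several relaxations of locality have been proposed. They include order locality [Basin and Ganzinger, 2001], stable locality [Ganzinger, 2001] and $\Psi$-locality [Ihlemann et al., 2008]. Each admits additional terms determined by the terms of the query. Our theorem shows that if these terms can be computed in polynomial time, they permit the representation of nothing that a single list does not.

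The conjecture itself is false. Consider Łukasiewicz's axiom for the biconditional, together with detachment.

$$
\begin{aligned}
&\Rightarrow T\big((x\leftrightarrow y)\leftrightarrow((z\leftrightarrow y)\leftrightarrow(x\leftrightarrow z))\big)\\
T(x\leftrightarrow y),\ T(x)&\Rightarrow T(y)
\end{aligned}\tag{1}
$$

Gaussian elimination decides this inference relation. Yet for some sets of $n$ terms, every conservative extension needs $2^{n^{\Omega(1)}}$ terms to answer the queries about them.

Monotone circuit lower bounds have been used before to separate variants of datalog from polynomial time [Afrati et al., 1995], [Rudolph and Thomazo, 2016], and linear equations are a standard obstacle to datalog [Feder and Vardi, 1998]. Our refutation applies that method, with the circuit bound of [Göös et al., 2019]. What has to be supplied is a finite rule set that is tractable on *all* its queries. The positive results face a related difficulty. Locality must hold even when the premises make false claims about the auxiliary predicates of the extension, and while the original rules generate infinitely many new terms.

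It is natural to try to repair the conjecture by replacing $P$ with monotone $P$. We prove that this works for signatures with only constants and at most one unary symbol. Over every other finite signature, some relation in monotone $P$ requires $\Omega(g)$ extra terms. Circuit size cannot explain this bound, since the relation has small circuits. We prove it directly, using a hypergraph from [Grohe and Marx, 2014].

Givan and McAllester also showed that locality is undecidable. We close by showing that the existence of a local conservative extension is strictly harder.

## 2. BASIC TERMINOLOGY

A *signature* is a set of function symbols that includes a constant. It is finite unless we say otherwise. It is *linear* if it consists of constants and at most one unary symbol. A *language* is a signature together with finitely many predicate symbols. By a *formula* we mean a ground atomic formula. Terms are represented as DAGs.

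A *rule set* $R$ is a finite set of Horn clauses $\Psi_1,\ldots,\Psi_n\Rightarrow\Phi$ in a specified language. For a finite set $\Sigma$ of formulas, $\Sigma\vdash_R\Phi$ means that $\Phi$ is in $\Sigma$ or can be obtained from $\Sigma$ by applying ground instances of the rules. We call $R$ *tractable* if $\vdash_R$ is decidable in polynomial time.

**Definition 1.** A *bounding set* is a finite set $Y$ of ground terms closed under subterms. Its *roots* are the members that are not proper subterms of other members. A *label formula* of $Y$ is a formula whose arguments belong to $Y$. A rule instance *lies in* $Y$ if all its formulas are label formulas of $Y$. We write $\Sigma\vdash_{R,Y}\Phi$ if $\Phi$ can be obtained from $\Sigma$ using only such instances. The set of subterms of a tuple $\bar w$ is denoted $\mathrm{sub}(\bar w)$.

**Definition 2.** Given $R$, a bounding set $Z\supseteq Y$ *suffices for* $Y$ if $\Sigma\vdash_R\Phi$ implies $\Sigma\vdash_{R,Z}\Phi$ whenever $\Sigma\cup\{\Phi\}$ consists of label formulas of $Y$. The rule set is *local* if every bounding set suffices for itself. It is *polynomially local* if a set that suffices for $Y$ can be computed from $Y$ in polynomial time.

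**Definition 3.** A relation $\vdash$ between finite sets of formulas and formulas of a language is an *inference relation* if it has two properties. If $\Phi\in\Sigma$ then $\Sigma\vdash\Phi$. If $\Gamma\vdash\Phi$, and $\Sigma\vdash\Theta$ for every $\Theta\in\Gamma$, then $\Sigma\vdash\Phi$. The second property is called *cut*.

**Definition 4.** A rule set $R'$, possibly in a larger language, *represents* $\vdash$ if $\vdash_{R'}$ agrees with $\vdash$ on the language of $\vdash$. It is a *conservative extension* of $R$ if it contains $R$ and represents $\vdash_R$.

**Definition 5.** A *circuit on* $Y$ is a circuit of binary AND and OR gates and constants, with one input and one output for each label formula of $Y$. It maps a set $\Sigma$ of label formulas to another such set $C(\Sigma)$. It is *sound* for $\vdash$ if $\Phi\in C(\Sigma)$ implies $\Sigma\vdash\Phi$. It *computes* $\vdash$ on $Y$ if the converse also holds for label formulas. The relation $\vdash$ is in *monotone $P$* if a circuit computing it on $Y$ can be constructed from $Y$ in polynomial time.

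The following lemma is the usual unrolling of a datalog computation.

**Lemma 1:** For each $R$ there is a $d$ such that, for every bounding set $Z$, a circuit of size at most $(|Z|+2)^d$ computing $\vdash_{R,Z}$ on $Z$ can be constructed in polynomial time. Hence any relation represented by a polynomially local rule set is in monotone $P$.

**Proof:** There are polynomially many label formulas of $Z$ and polynomially many instances lying in $Z$. After a round of forward chaining, a formula is present if it was present before or if all antecedents of an instance concluding it were present. This is an OR of ANDs. We compose as many rounds as there are label formulas.

For the last statement, take $Z$ sufficing for $Y$. Set all inputs to 0 except the label formulas of $Y$ in the represented language. ❑

## 3. CHARACTERIZING MONOTONE P WITH INFERENCE RULES

In this section we prove a strong converse of Lemma 1. One more definition is needed to state it.

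**Definition 6.** Let $k\geq1$. The relation $\vdash$ has *width $k$* if the following holds for every nonempty bounding set $Y$. Whenever $\Sigma\vdash\Phi$ for label formulas of $Y$, one can reach $\Phi$ from $\Sigma$ by a sequence of inferences $\Gamma\vdash\Theta$, each involving only label formulas of $\mathrm{sub}(\bar w)$ for some $\bar w\in Y^k$.

**Theorem 1:** (Inference Relation Representation Theorem) Let $\vdash$ be an inference relation over a signature $F$.

1. The relation is represented by a polynomially local rule set if and only if it is in monotone $P$.
2. Suppose it is in monotone $P$ and $F$ has a symbol of arity at least two. Then it is represented by a polynomially local rule set over $F$ in which at most $g-1$ extra terms suffice for any bounding set with $g\geq1$ roots.
3. If it is in monotone $P$ and has finite width, then it is represented by a local rule set over $F$.

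When $\vdash$ is $\vdash_R$, the rule sets in parts 2 and 3 can be taken to be conservative extensions of $R$.

As an example, let $Q$ be a polynomial-time predicate on $k$ terms. Put $\Sigma\vdash\Phi$ if $\Phi\in\Sigma$ or $\Phi$ is a true formula $Q(\bar t)$. This relation has width $k$, and each output of its circuit is an input or the constant 1. Part 3 thus gives the representation theorem of Givan and McAllester. It also gives the following.

**Corollary 1:** Over a linear signature, $R$ has a local conservative extension if and only if $\vdash_R$ is in monotone $P$. Over any finite signature, a tractable rule set with at most one antecedent per rule has a local conservative extension.

**Proof:** Over a linear signature a bounding set has at most one root for each constant, so every inference relation has finite width. In the second case each derivation needs at most one premise. The width is then finite, and each output is the constant 1 or an OR of inputs that can be identified in polynomial time. ❑

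To prove the theorem we call the predicates of $\vdash$ *old* and all others *auxiliary*. We use the same words for formulas.

**Definition 7.** A *$k$-module* for $\vdash$ is a rule set $S$ over the signature of $\vdash$, with a $k$-ary auxiliary predicate $\mathtt{Input}$, such that:

- (i) every rule has an auxiliary antecedent, and every term appearing in the rule appears in some auxiliary antecedent;
- (ii) for all $\bar w$ and all old $\Sigma$ and $\Phi$, if $\Sigma\cup\{\mathtt{Input}(\bar w)\}\vdash_S\Phi$ then $\Sigma\vdash\Phi$.

Let $R_0$ be any rule set in the old language whose ground instances all hold in $\vdash$. We form a rule set $S^*$ by inserting $k$ fresh variables $\bar z$ as the first arguments of every auxiliary atom of $S$, and then adding $R_0$ and the axiom $\Rightarrow\mathtt{Input}(\bar z;\bar z)$. The value of $\bar z$ is the *context* of a formula or instance. Givan and McAllester attach such arguments to every predicate. Here the old predicates are shared between contexts, so the contexts interact with each other and with $R_0$.

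Let $\Delta$ be a set of label formulas of $Y$ in the language of $S^*$, with old part $\Delta_0$. We call $\Delta$ *stable* if it is closed under the instances of $S^*$ lying in $Y$ and contains every old label formula $\Phi$ of $Y$ such that $\Delta_0\vdash\Phi$. The next lemma holds for infinite signatures as well.

**Lemma 2:** (Context Lemma)

- (a) For old $\Sigma$ and $\Phi$, if $\Sigma\cup\{\mathtt{Input}(\bar w)\}\vdash_S\Phi$ then $\Sigma\vdash_{S^*,\mathrm{sub}(\bar w)}\Phi$.
- (b) If $\Delta$ is stable, it contains every label formula of $Y$ that $S^*$ derives from it.
- (c) For old $\Sigma$ and $\Phi$, if $\Sigma\vdash_{S^*}\Phi$ then $\Sigma\vdash\Phi$.

**Proof:** For (a), condition (i) and induction show that every instance in the given derivation lies in $\mathrm{sub}(\bar w)$. Insert the context $\bar w$ throughout and begin with the axiom.

For (b), let $H$ be the set of all old formulas $\Phi$ with $\Delta_0\vdash\Phi$. By cut, $H$ is closed under $\vdash$. Call a context *inside* if it belongs to $Y^k$, and *outside* otherwise. We prove three statements by simultaneous induction on derivations from $\Delta$.

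- Every derived old formula is in $H$.
- Every derived formula with an inside context is in $\Delta$.
- If $A(\bar w;\bar t)$ is derived and $\bar w$ is outside, then $S$ derives $A(\bar t)$ from $\mathtt{Input}(\bar w)$ and members of $H$.

The members of $\Delta$ satisfy these statements, since none has an outside context. Instances of the axiom satisfy them too, and instances of $R_0$ preserve $H$.

Consider any other instance with an inside context. Its auxiliary antecedents are in $\Delta$, so by (i) it lies in $Y$. Its old antecedents are therefore label formulas belonging to $H$, and by stability they are in $\Delta$. Hence its conclusion is in $\Delta$.

Now consider an instance with an outside context $\bar w$. Deleting the context gives an instance of $S$ whose antecedents are derivable from $\mathtt{Input}(\bar w)$ and members of $H$. The same is then true of its conclusion. If the conclusion is old, it is in $H$ by (ii).

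This completes the induction. A label formula of $Y$ is old or has an inside context, so (b) follows. For (c), repeat the induction with $\Delta=\Sigma$, treating every context as outside. ❑

We build modules from Theorem 1 of [Givan and McAllester, 2002]. A rule is *superficial* if each term appearing in its conclusion appears in an antecedent. That theorem provides, for any polynomial-time predicate on terms of a finite signature, superficial rules that derive $\mathtt{Accept}$ from $\mathtt{Input}(\bar t)$ exactly when the predicate holds of $\bar t$. The construction is effective, given a polynomially clocked machine. Rules that mention function symbols outside the signature never fire and can be dropped.

**Lemma 3:** (Circuit Lemma) Suppose that from each $k$-tuple $\bar w$ one can construct, in polynomial time, a circuit $C_{\bar w}$ on $\mathrm{sub}(\bar w)$ that is sound for $\vdash$. Then one can construct a $k$-module $S$ such that $\Phi\in C_{\bar w}(\Sigma)$ implies $\Sigma\cup\{\mathtt{Input}(\bar w)\}\vdash_S\Phi$.

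**Proof:** The rules $\mathtt{Input}(\bar z)\Rightarrow\mathtt M(z_i)$ and $\mathtt M(f(\bar x))\Rightarrow\mathtt M(x_i)$ mark the members of $\mathrm{sub}(\bar w)$.

Let $Q(\bar w,\bar t)$ be a polynomial-time predicate. Take a private copy of its superficial rules and add fresh variables $\bar x$, one for each component of $\bar t$, as first arguments of every atom. Add the rules $\Rightarrow\mathtt{Input}_Q(\bar x;\bar z,\bar x)$ and $\mathtt{Accept}_Q(\bar x)\Rightarrow\mathtt Q(\bar x)$, with $\bar z$ fresh. Give all these rules the further antecedents $\mathtt{Input}(\bar z)$ and $\mathtt M(x_i)$ for each $i$. The resulting rules satisfy (i). From $\mathtt{Input}(\bar w)$ they derive $\mathtt Q(\bar t)$ exactly when $\bar t$ is a tuple from $\mathrm{sub}(\bar w)$ and $Q(\bar w,\bar t)$ holds.

For some constant $d$, the circuit $C_{\bar w}$ has at most $d\,|\mathrm{sub}(\bar w)|^d$ gates. We name each gate, in polynomial time, by a tag in $\{1,\ldots,d\}$ and a $d$-tuple of subterms. Tags are absorbed into predicate symbols and are not shown. The preceding paragraph lets us define the following relations.

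- $\mathtt{One}(p)$ says that gate $p$ is the constant 1.
- $\mathtt{In}_P(\bar x,p)$ says that $p$ is the input for $P(\bar x)$.
- $\mathtt{Out}_P(p,\bar x)$ says that $p$ is the output for $P(\bar x)$.
- $\mathtt{Wire}(p,q,r)$ says that $r$ is the AND of $p$ and $q$, or that $p=q$ and this gate feeds the OR gate $r$.

We complete $S$ with the following rules, for each old predicate $P$.

$$
\begin{aligned}
\mathtt{One}(p)&\Rightarrow\mathtt V(p)\\
\mathtt{In}_P(\bar x,p),\ P(\bar x)&\Rightarrow\mathtt V(p)\\
\mathtt{Wire}(p,q,r),\ \mathtt V(p),\ \mathtt V(q)&\Rightarrow\mathtt V(r)\\
\mathtt{Out}_P(p,\bar x),\ \mathtt V(p)&\Rightarrow P(\bar x)
\end{aligned}\tag{2}
$$

These rules satisfy (i) and derive every member of $C_{\bar w}(\Sigma)$. To check (ii), let $\Gamma$ be the set of old label formulas $\Theta$ of $\mathrm{sub}(\bar w)$ with $\Sigma\vdash\Theta$. Soundness and cut give $C_{\bar w}(\Gamma)\subseteq\Gamma$. By induction, the rules conclude $\mathtt V(p)$ only for gates that are true on input $\Gamma$, and every old formula they conclude is in $\Gamma$. ❑

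**Proof:** (Theorem 1) For part 2 let $k=1$, and for part 3 let $k$ be the width. Apply Lemma 3 to the circuits computing $\vdash$ on $\mathrm{sub}(\bar w)$. Let $R_0$ consist of the finitely many Horn clauses over nullary predicates that hold in $\vdash$, together with $R$ if $\vdash$ is $\vdash_R$. We show that $S^*$ is the required rule set.

Fix a bounding set $Y$. In part 3, or if $Y$ is empty, put $Z=Y$. Otherwise let $t_1,\ldots,t_g$ be the roots of $Y$, let $f$ have arity at least two, and put

$$
w_1=t_1,\qquad w_i=f(t_i,w_{i-1},\ldots,w_{i-1}),\qquad Z=\mathrm{sub}(w_g)=Y\cup\{w_2,\ldots,w_g\}.\tag{3}
$$

Let $\Sigma$ be any set of label formulas of $Y$, possibly including auxiliary ones. Let $\Delta$ be the set of label formulas $\Phi$ of $Y$ with $\Sigma\vdash_{S^*,Z}\Phi$. We claim that $\Delta$ is stable. It is clearly closed under the instances lying in $Y$. Its old part is closed under $\vdash$ on $Y$ for one of three reasons.

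- If $Y$ is empty, the clauses in $R_0$ apply.
- In part 2, Lemma 2(a) applies with context $w_g$.
- In part 3, Lemma 2(a) applies to each inference in Definition 6, with a context in $Y^k$.

By Lemma 2(b), $Z$ suffices for $Y$. Stability also shows that $\Sigma\vdash\Phi$ implies $\Sigma\vdash_{S^*}\Phi$ for old formulas, and Lemma 2(c) gives the converse. This proves parts 2 and 3.

One direction of part 1 is Lemma 1. For the other, add a binary symbol to $F$ if necessary. Extend $\vdash$ by putting $\Sigma\vdash\Phi$ when $\Phi\in\Sigma$, or when $\Phi$ is over $F$ and follows from the members of $\Sigma$ over $F$. The extended relation is still in monotone $P$, so part 2 applies. ❑ (Theorem 1)

In applications a query may introduce its own constants. The characterization also holds in that setting.

**Theorem 2:** (Free Constant Theorem) Let $R$ have its function symbols in $F$, and regard it as a rule set over $F\cup\{a_1,a_2,\ldots\}$, where the $a_i$ are new constants. Then $R$ has a polynomially local conservative extension if and only if $\vdash_R$ is in monotone $P$. In that case the extension can be chosen so that $O(|Y|)$ terms suffice for $Y$.

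**Proof:** Necessity is Lemma 1. For sufficiency, add new symbols $0$, $s$ and $\mathtt{cons}$, and let $\vdash$ be $\vdash_R$ over the enlarged signature. Call a term *alien* if its head symbol is not in $F$. Any map on ground terms that commutes with the symbols of $F$ carries derivations to derivations. So an injective renaming of maximal alien subterms by other alien terms does not change the answer to a query. In particular, $\vdash$ is in monotone $P$ over the finite signature $F'=F\cup\{0,s,\mathtt{cons}\}$.

Take the 1-module over $F'$ that Lemma 3 gives for these circuits. Rename $\mathtt{Input}$ to $\mathtt{Input}'$ and each old predicate $P$ to an auxiliary predicate $P'$. We enlarge this to a 2-module for $\vdash$. Add superficial rules that mark the subterms of both arguments of $\mathtt{Input}$ with a new predicate $\mathtt N$, and mark those that are terms over $F'$ with $\mathtt{Pure}$. Then add the following rules, each with the further antecedent $\mathtt{Input}(w,l)$. Here $f$ ranges over $F$, and $\mathtt{Val}(\bar x,\bar y)$ is read componentwise.

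$$
\begin{aligned}
\mathtt{Pure}(w)&\Rightarrow\mathtt{Input}'(w)\\
\mathtt N(0)&\Rightarrow\mathtt{Tail}(0,l)\\
\mathtt{Tail}(x,\mathtt{cons}(y,u)),\ \mathtt N(s(x))&\Rightarrow\mathtt{Tail}(s(x),u)\\
\mathtt{Tail}(x,\mathtt{cons}(y,u))&\Rightarrow\mathtt{Val}(x,y)\\
\mathtt N(f(\bar x)),\ \mathtt N(f(\bar y)),\ \mathtt{Val}(\bar x,\bar y)&\Rightarrow\mathtt{Val}(f(\bar x),f(\bar y))\\
\mathtt{Val}(\bar x,\bar y),\ P(\bar y)&\Rightarrow P'(\bar x)\\
\mathtt{Val}(\bar x,\bar y),\ P'(\bar x)&\Rightarrow P(\bar y)
\end{aligned}\tag{4}
$$

Condition (i) holds by inspection. For (ii), let $\theta$ be the map that commutes with $F$, sends $s^j(0)$ to entry $j$ of the list $l$ when that entry exists, and fixes all other alien terms. Then $\mathtt{Val}(x,y)$ is derived only if $y=\theta(x)$. By (ii) for the 1-module, each derived formula $P'(\bar x)$ follows, when primes are ignored, from formulas imported by the sixth rule of (4). Since $\theta$ preserves $\vdash$, induction gives $\Sigma\vdash P(\theta(\bar x))$. This proves (ii).

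Given $Y=\{y_0,\ldots,y_{n-1}\}$ with $n\geq1$, obtain $x_j$ from $y_j$ by replacing each maximal alien subterm $y_i$ with $s^i(0)$. Let $w$ list the $x_j$ and let $l$ list the $y_j$. All formulas $\mathtt{Val}(x_j,y_j)$ are then derived. The replacement commutes with $F$ and so preserves $\vdash$. Hence on input $(w,l)$ the module performs every valid inference between old label formulas of $Y$. Now repeat the proof of Theorem 1 with $Z=\mathrm{sub}(w,l)$, which has $O(n)$ members. ❑ (Theorem 2)

## 4. TRACTABLE RULE SETS WITHOUT LOCAL EXTENSIONS

We now refute the conjecture. The monotone function $\mathrm{XOR}_n$ has $2n^3$ inputs, one for each equation $x_i+x_j+x_l=\beta$ over $\mathbb F_2$ with $1\leq i,j,l\leq n$. Its value is 1 when the selected equations have no common solution. We use the following result of [Göös et al., 2019]: there is an $\varepsilon>0$ such that, for all large $n$, every monotone circuit for $\mathrm{XOR}_n$ has size at least $2^{n^\varepsilon}$.

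**Theorem 3:** (Two-Rule Counterexample) Let $R$ be the rule set (1), over a signature containing $\leftrightarrow$ and either infinitely many constants or another non-constant symbol. Then $R$ is tractable. There are bounding sets $Y_n$ of size $O(n^3)$ such that, in any rule set representing $\vdash_R$ and for all large $n$, every set sufficing for $Y_n$ has at least $2^{n^{\varepsilon/2}}$ members. In particular, $R$ has no local conservative extension.

**Proof:** Call a term a *letter* if its head symbol is not $\leftrightarrow$. Take the vector space over $\mathbb F_2$ with the letters as a basis. Put $[p]=p$ for a letter and $[t\leftrightarrow u]=[t]+[u]$. We claim that

$$
\Sigma\vdash_R T(t)\quad\text{if and only if}\quad[t]\in\mathrm{span}\{[u]:T(u)\in\Sigma\}.\tag{5}
$$

Instances of the axiom have vector zero, and detachment adds the vectors of its antecedents. This proves one direction.

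For the other we use the completeness theorem of [Łukasiewicz, 1939]: the rules (1) derive, without premises, every biconditional expression in which each letter occurs an even number of times. If $[t]=[u_1]+\cdots+[u_m]$, then $u_1\leftrightarrow(\cdots\leftrightarrow(u_m\leftrightarrow t))$ is such an expression, and $m$ detachments give $T(t)$. This proves (5). The vectors can be computed bottom-up on the DAG, so Gaussian elimination decides $\vdash_R$ in polynomial time.

Choose distinct letters $p_0,\ldots,p_n$ having $O(n)$ subterms in total. Encode $x_i+x_j+x_l=0$ by $p_i\leftrightarrow(p_j\leftrightarrow p_l)$. Encode $x_i+x_j+x_l=1$ by $p_0\leftrightarrow(p_i\leftrightarrow(p_j\leftrightarrow p_l))$. Let $Y_n$ consist of these terms and their subterms. A system is unsolvable exactly when some of its equations sum to $0=1$. By (5), this happens exactly when the corresponding premises yield $T(p_0)$.

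If $Z$ suffices for $Y_n$ in some representation, Lemma 1 therefore gives a monotone circuit for $\mathrm{XOR}_n$ of size at most $(|Z|+2)^d$. The bound follows. ❑

The rules (1) have at most two antecedents, so the restriction to one antecedent in Corollary 1 is sharp. The failure also does not depend on having a binary function symbol.

**Theorem 4:** Over every signature $F$ with a non-constant symbol there is a tractable rule set with no polynomially local conservative extension.

**Proof:** Choose a constant $c$ and a non-constant symbol $f$. Define numerals by $\underline0=c$ and $\underline{n+1}=f(\underline n,\ldots,\underline n)$. For later use we carry a recursively enumerable set $W\subseteq\mathbb N$ through the construction.

Take ternary predicates $X_0,X_1$ and a unary predicate $U$. Read $X_\beta(\underline i,\underline j,\underline l)$ as the equation $x_i+x_j+x_l=\beta$. Put $\Sigma\vdash_W\Phi$ if one of the following holds:

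- $\Phi\in\Sigma$;
- $\Phi=U(\underline n)$ and $n\in W$;
- $\Phi=U(\underline n)$ and the equations of $\Sigma$ in the variables $x_1,\ldots,x_n$ are unsolvable.

This is an inference relation of width 1.

We define a circuit $C_w$ for each term $w$. If $w=\underline m$ and $2^{2n^3}\leq m$, the output for $U(\underline n)$ is 1 when $n$ is enumerated into $W$ within $m$ steps, and otherwise is the monotone disjunctive normal form of $\mathrm{XOR}_n$. All other outputs are 0. These circuits are sound and can be constructed in polynomial time.

Let $R_W$ be the rule set $S^*$ obtained from Lemma 3, with $R_0$ empty. Every valid inference of a new formula is performed by $C_{\underline m}$ for large $m$. So $R_W$ represents $\vdash_W$, by Lemma 2(a) and (c).

Now let $\Sigma$ consist of label formulas of $Y$ in the full language of $R_W$. Every member of the least stable set containing $\Sigma$ is derivable from $\Sigma$. By Lemma 2(b), no other label formula of $Y$ is derivable. Thus:

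> $(*)$ The label formulas of $Y$ that $R_W$ derives from $\Sigma$ are obtained by alternately closing under $\vdash_{R_W,Y}$ and under $\vdash_W$ on $Y$.

The number of alternations needed is at most the number of label formulas. For $W=\emptyset$ each closure takes polynomial time, so $R_\emptyset$ is tractable. But a circuit computing $\vdash_\emptyset$ on $\mathrm{sub}(\underline n)$ yields one for $\mathrm{XOR}_n$. Lemma 1 rules out a polynomially local representation. ❑

## 5. THE EXTRA TERMS ARE NECESSARY

Over a linear signature, Theorem 1 says that local rule sets represent exactly the relations in monotone $P$. We now show that this holds for no other signature, and that the bound $g-1$ has the right order.

**Theorem 5:** (Extra Term Theorem) If $F$ is not linear, there is an inference relation over $F$ in monotone $P$ with the following property. For every rule set $R$ representing it there are $\gamma>0$ and valid queries, with $g$ roots for arbitrarily large $g$, all of whose derivations contain at least $\gamma g$ terms that do not appear in the query.

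We first define the relation. If $F$ has two unary symbols, call them $u_0$ and $u_1$. Otherwise take $f$ of arity at least two and put $u_0(x)=f(x,c,\ldots,c)$ and $u_1(x)=f(x,f(c,\ldots,c),c,\ldots,c)$. In both cases $c$ denotes a fixed constant. We code a bit string $\sigma_1\cdots\sigma_m$ by $u_{\sigma_1}(\cdots u_{\sigma_m}(c)\cdots)$. The coding is injective, and the code has at most $m+2$ subterms.

Let $g$ be a positive multiple of 4 and let $b\geq1$. A *block* is a subset of $\{1,\ldots,g\}$ of size $g/2$. An *assignment* $y$ gives each block $B$ a value $y_B\in\{0,1\}^b$. For $1\leq i\leq g$, the *view* $v_i(y)$ is the code of the string $1^g01^b01^i0^{g-i}$ followed by the values $y_B$ for $B\ni i$, in lexicographic order of the blocks. Put

$$
\Sigma_y=\{P(v_1(y)),\ldots,P(v_g(y))\}.\tag{6}
$$

The subterms of these views form a bounding set $Y_y$ with exactly $g$ roots. Let $G$ be a nullary predicate. Define $\Sigma\vdash\Phi$ to hold if $\Phi\in\Sigma$, or if $\Phi=G$ and $\Sigma\supseteq\Sigma_y$ for some $g$, $b$ and $y$.

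This system of blocks and views is the example of [Grohe and Marx, 2014] with fractional edge cover number at most 2 and unbounded hypertree width. The next proof is their enumeration algorithm.

**Lemma 4:** The relation $\vdash$ is in monotone $P$.

**Proof:** Let $|Y|=n$. It is enough to list the assignments all of whose views are in $Y$. The output for $G$ is then the OR of its own input and the conjunctions (6). Every other output equals its input.

At most $n$ pairs $(g,b)$ occur in views in $Y$. Fix one. A view contains values for half of the blocks, so there are at most $2n$ blocks. Let $L_j$ be the set of assignments to the first $j$ blocks that agree, for each $i$, with some $i$-th view in $Y$.

Shearer's inequality [Chung et al., 1986] says that if each coordinate of a finite set $L$ of tuples occurs in at least $q$ of the projections $\pi_i$, then $|L|^q\leq\prod_i|\pi_i(L)|$. Each block occurs in $g/2$ views. Hence $|L_j|^{g/2}\leq n^g$, that is, $|L_j|\leq n^2$. We obtain $L_{j+1}$ from $L_j$ by trying the at most $n$ values that views in $Y$ give to the next block. The last list is the one required. ❑

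For the lower bound we show that derivations with few extra terms can be spliced into a derivation of a false query. The false query is a parity contradiction in the manner of [Tseitin, 1968]. The use of many disjoint alternatives recalls the sunflower step of [Razborov, 1985].

**Proof:** (Theorem 5) Let $R$ represent $\vdash$. Let $a$ be the largest arity of a function symbol in its language. Let $k$ bound the number of variables plus the number of antecedents of each rule. Fix $g$ and $t\geq0$ with

$$
2k+at\leq g/2.\tag{7}
$$

We show that, for large $b$, some query $\Sigma_y\vdash G$ needs more than $t$ terms outside $Y_y$. For $g\geq8k$ this gives the theorem with $\gamma=1/(4a)$.

Suppose instead that every $y$ has a derivation with at most $t$ extra terms. Choose one with no repeated conclusion. Since $R$, $g$ and $t$ are fixed, it has $O(b)$ terms and $b^{O(1)}$ steps.

*Types and links.* Give each term of $Y_y$ an *address* $(i,j)$, meaning the $j$-th distinct subterm of $v_i(y)$ in a fixed traversal. Number the extra terms, subterms first, and use these numbers as their addresses. The *plan* of the derivation records, for each extra term, its head symbol and the addresses of its arguments. The *type* of a step records:

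- the plan, the position of the step, and the rule used;
- the addresses of the values of the rule's variables;
- for each antecedent that is a premise $P(v_i(y))$, the index $i$.

The *support* $J(\tau)$ of a type $\tau$ is the set of view indices that it mentions. The rule instance at a step is determined by its type and the views in its support. By (7), the supports of two steps of one derivation have a union of size at most $g/2$. We append to each derivation a dummy last step with antecedent $G$. It has a special type with empty support.

We say that $y$ has the *link* $\lambda=(\tau,\tau',h)$ if, in its derivation, the conclusion of a step of type $\tau$ is antecedent $h$ of a later step of type $\tau'$. The number $\Lambda$ of links that occur is $b^{O(1)}$.

Given such a link, call a block *free* if it is disjoint from $J(\tau')$. There is at least one free block. For an assignment $\eta$ to the remaining blocks, the *class* $K(\lambda,\eta)$ consists of the assignments that extend $\eta$ and have the link $\lambda$.

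*Removing sparse classes.* Put $\delta=1/(2\Lambda)$ and start with the set $A$ of all assignments. Whenever some $A\cap K(\lambda,\eta)$ is nonempty but contains at most a fraction $\delta$ of all extensions of $\eta$, delete it from $A$. Each class is deleted at most once. For a fixed $\lambda$, the deletions remove at most a fraction $\delta$ of all assignments. So the final set $A$ is nonempty.

Let $N$ be the number of blocks, and consider a class that meets $A$. Any one extension of $\eta$ agrees in some free block with at most a fraction $N2^{-b}$ of the extensions. We can therefore greedily select at least $\delta2^b/N$ members of $A\cap K(\lambda,\eta)$ that pairwise differ in every free block.

*A false query.* For each block choose a random function $\chi_B:\{0,1\}^b\to\mathbb F_2$, uniformly and independently. Call the view $v_i(y)$ *accepted* if $\sum_{B\ni i}\chi_B(y_B)$ is 1 when $i=1$, and 0 when $i\neq1$. Let $\Sigma^*$ consist of the formulas $P(v)$ for all accepted views $v$.

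No assignment has all its views accepted. Indeed, every block has even size, so adding the $g$ conditions would give $0=1$. Thus $\Sigma^*\nvdash G$.

We claim that the functions can be chosen with the following property.

> $(**)$ If $\lambda=(\tau,\tau',h)$ and $K(\lambda,\eta)$ meets $A$, then some member of $A\cap K(\lambda,\eta)$ has all its views with indices in $J(\tau)\setminus J(\tau')$ accepted.

Fix a class and condition on the functions $\chi_B$ for the blocks that are not free. For each $i\in J(\tau)\setminus J(\tau')$ there is a block $B_i$ meeting $J(\tau)\cup J(\tau')$ in exactly $\{i\}$. This block is free, and its random bit enters the test for view $i$ and for no other view in $J(\tau)$. Each selected assignment therefore passes all the required tests with probability at least $2^{-g}$.

The selected assignments differ in every free block, so these events are independent. There are at most $\Lambda2^{bN}$ classes. Hence $(**)$ fails with probability at most

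$$
\Lambda\,2^{bN}\exp\!\big(-\delta\,2^{b-g}/N\big),\tag{8}
$$

which tends to zero as $b$ grows. Fix a large $b$ and functions satisfying $(**)$.

*Splicing.* We prove the following by induction on the position of a step, with the dummy position last. If $y\in A$ and the views of $y$ in the support of the step are accepted, then $R$ derives every antecedent of the step from $\Sigma^*$.

Let the step have type $\tau'$. If antecedent $h$ is a premise, its index is in the support, so it belongs to $\Sigma^*$. Otherwise $y$ has a link $\lambda=(\tau,\tau',h)$. Let $\eta$ be the restriction of $y$ to the blocks meeting $J(\tau')$, and choose $y'\in A\cap K(\lambda,\eta)$ by $(**)$.

The assignments $y$ and $y'$ have the same views in $J(\tau')$. Hence all views of $y'$ in $J(\tau)$ are accepted. By induction, the antecedents of the step of type $\tau$ for $y'$ are derivable from $\Sigma^*$, and so is its conclusion. That conclusion is antecedent $h$ of the step of type $\tau'$ for $y'$. This step is the same instance for $y'$ as for $y$, which completes the induction.

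Apply the statement to the dummy step of any $y\in A$. Its support is empty, so $\Sigma^*\vdash_R G$. This contradicts the assumption that $R$ represents $\vdash$. ❑ (Theorem 5)

**Corollary 2:** Over any signature with a symbol of arity at least two, some polynomially local rule set has no local conservative extension.

**Proof:** Represent the relation of Theorem 5 by part 2 of Theorem 1. Any conservative extension of the resulting rule set represents the same relation, and so is not local. ❑

## 6. LOCAL EXTENDABILITY IS $\Sigma^0_3$-COMPLETE

Locality is a $\Pi^0_1$ property, since it says that the conclusion of each derivation also has a local derivation from the same premises. The existence of a local extension lies higher in the arithmetical hierarchy.

**Theorem 6:** Let $F$ have a non-constant symbol. The set of rule sets over $F$ that have a local conservative extension is $\Sigma^0_3$-complete. The question remains undecidable for rule sets promised to be tractable.

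**Proof:** For a given $R'\supseteq R$, locality is $\Pi^0_1$ and conservativity is $\Pi^0_2$. Quantifying over $R'$ gives the upper bound.

Cofiniteness of a recursively enumerable set $W$ is $\Sigma^0_3$-complete [Soare, 1987]. The rule set $R_W$ in the proof of Theorem 4 is computable from an index for $W$. We show that it has a local conservative extension exactly when $W$ is cofinite.

If $W$ is cofinite, then $\vdash_W$ involves only finitely many of the functions $\mathrm{XOR}_n$, so it is in monotone $P$. By $(*)$, alternating its circuits with those of Lemma 1 puts $\vdash_{R_W}$ in monotone $P$. Also by $(*)$, this relation has finite width, because $\vdash_W$ has width 1 and each rule instance has boundedly many arguments. Part 3 of Theorem 1 gives the extension.

If $W$ is not cofinite, a local extension would give polynomial-size monotone circuits for $\mathrm{XOR}_n$ for the infinitely many $n\notin W$. This is impossible.

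For the last statement, let $W$ be $\mathbb N$ if a given machine halts, and empty otherwise. By $(*)$, the rule set $R_W$ is tractable in both cases. ❑

## 7. OPEN PROBLEMS

Monotone $P$ is the exact criterion for a polynomially local representation, and over linear signatures it is the exact criterion for a local one. We have not found a comparable criterion for local representations over the other signatures. There, membership in monotone $P$ is necessary but not sufficient. It becomes sufficient together with finite width, but finite width is not necessary, as the datalog rules for detecting a cycle show. One concrete question is the following. Suppose that $R$ has a conservative extension in which all valid queries in the language of $R$ have local derivations. Must it have one that is local for the auxiliary predicates as well?
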